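\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\T}{\mathsf{T}}
\DeclarePairedDelimiter{\braket}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{The rank-uniform local law from the entrywise law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}
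\keywords{Local law, resolvent chain, Hilbert--Schmidt norm, Lindeberg replacement}

\begin{document}

\begin{abstract}
We give a short proof of the rank-uniform multi-resolvent local law of Cipolloni, Erd\H{o}s and Schr\"oder. It covers real and complex Wigner matrices, chains of any length, and all spectral regimes of the original theorem. The only inputs are the entrywise local semicircle law and the boundedness of the matrix norm. Once finitely many rows have been replaced by Gaussian ones, sign flips and transpositions of the corresponding coordinates become exact symmetries, and these account for all the cancellation that is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an $N\times N$ Wigner matrix, i.e.\ a Hermitian matrix whose entries above the diagonal are independent and centred, with variance $1/N$. The \emph{entrywise local law} \cite{EYYrig,EKYY} compares the resolvent $G(z)=(W-z)^{-1}$ with the Stieltjes transform $m(z)$ of the semicircle law. For bounded $z$, and up to a factor $N^\xi$ with any $\xi>0$, it gives
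\begin{equation}\label{intro entry}
\max_{a,b}\abs{(G-m)_{ab}}\lesssim\sqrt{\frac{\rho}{N\eta}},\qquad \eta=\abs{\Im z},\quad\rho=\abs{\Im m(z)},\quad N\eta\rho\gg1,
\end{equation}
with very high probability. The \emph{isotropic law} \cite{KY,BEKYY} extends this bound to $\braket{\bm x,(G-m)\bm y}$ for deterministic unit vectors $\bm x,\bm y$.

The study of eigenvector overlaps leads to longer \emph{chains} $G(z_1)A_1\cdots G(z_k)A_k$ with deterministic traceless matrices $A_i$. Cipolloni, Erd\H{o}s and Schr\"oder first controlled them in terms of the operator norms of the $A_i$ \cite{CESeth,CESmulti}. In \cite{CES} they obtained the \emph{rank-uniform local law}
\begin{equation}\label{intro main}
\abs[\Big]{\Tr\prod_{i=1}^kG(z_i)A_i-\Tr\prod_{i=1}^km(z_i)A_i}\lesssim\sqrt{\frac{\rho}{N\eta}}\,\prod_{i=1}^k(\Tr A_i^*A_i)^{1/2},
\end{equation}
valid in the same sense as \eqref{intro entry}. It implies eigenstate thermalisation in the bulk, with the optimal error for observables of any rank.

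The proof in \cite{CES} derives a hierarchy of master inequalities, which bound averaged and isotropic chains with $k$ observables by chains with up to $2k$ observables. The hierarchy is then closed by reduction inequalities and a bootstrap. Cipolloni, Erd\H{o}s and Henheik \cite{CEH} later gave a dynamical proof, which also improves the bound near the edges when some resolvents are replaced by their imaginary parts. Their \emph{zigzag strategy} propagates a global law for chains along the characteristic flow, and removes the resulting Gaussian component by a comparison argument for chains. It has since produced Hilbert--Schmidt bounds for more general ensembles \cite{ER,EHR,Nyk}.

In this paper we deduce \eqref{intro main} directly from \eqref{intro entry}. We use no equation for chains, no flow and no bootstrap, and we do not assume the isotropic law.

The method is as follows. We expand a high moment of $\Tr\prod_i(G(z_i)-m(z_i))A_i$ in the standard basis. Any index shared by two observables can be summed by the Schwarz inequality, which produces the Hilbert--Schmidt norms. An index that belongs to only one observable costs a factor $\sqrt N$, and this has to be recovered. If the index $a$ sits in an off-diagonal entry, then the corresponding term is odd under the sign flip $\bm e_a\mapsto-\bm e_a$. If it sits in a diagonal entry, then tracelessness lets us replace $\bm e_a\bm e_a^*$ by $\bm e_a\bm e_a^*-\bm e_b\bm e_b^*$, which is odd under the transposition of $a$ and $b$. In either case the expectation would vanish if the one or two rows involved were Gaussian. Making them Gaussian takes $O(N)$ replacements, each of relative cost $N^{-3/2}$. This gives the missing factor $N^{-1/2}$, and an induction collects it once for every such index.

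The closest precedent is the proof of the isotropic law by Bloemendal, Erd\H{o}s, Knowles, Yau and Yin \cite{BEKYY}. From it we take the plan of starting from the entrywise law and gaining $N^{-1/2}$ by parity for each index that occurs once; there the gain is extracted from a graphical expansion. Related gains from unmatched indices appear in \cite{SX}. Bauerschmidt, Knowles and Yau \cite[Section~8]{BKY} used exact permutation invariance to pass from entrywise estimates to an isotropic law and to local quantum unique ergodicity for random regular graphs. Replacing entries one at a time is Lindeberg's method, see \cite{Cha,TV,EYYbulk}; Knowles and Yin \cite{KY} applied it to the whole matrix to prove the isotropic law. Our summation bound is a special case of Finner's inequality \cite{Fin}. What we add is the row-by-row induction of Lemma~\ref{lem odd}, which treats sign flips and transpositions together, and the observation that it suffices for arbitrary chains.

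\subsection*{Notations and conventions}
We write $[N]=\{1,\dots,N\}$, and $\Delta^{ab}=\bm e_a\bm e_b^*$ for the matrix units. For $B\in\C^{N\times N}$ we set
\[
\braket{B}=N^{-1}\Tr B,\qquad\norm{B}_\F=(\Tr B^*B)^{1/2}=N^{1/2}\braket{\abs B^2}^{1/2},\qquad\norm{B}_{\max}=\max_{a,b}\abs{B_{ab}},
\]
while $\norm B$ is the operator norm. The $\ell^2$-norm of a function on a finite set is $\norm f_2$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $N$.

An event has \emph{very high probability} if, for each $D>0$, its complement has probability at most $N^{-D}$ for large $N$. We write $X\prec X'$ if for each $\xi>0$ the event $X\le N^\xi X'$ has very high probability, uniformly in all parameters that are not declared fixed. We use this notation for deterministic quantities too. By a union bound, $\prec$ is preserved under sums and maxima of polynomially many terms.

\section{Main results}

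\begin{assumption}\label{ass}
Fix $\sigma\in[-1,1]$, $w_2\ge0$ and constants $C_p$. A \emph{Wigner matrix} is a Hermitian matrix $W$ whose entries $(w_{ab})_{a\le b}$ are independent and centred, with
\[
\E\abs{w_{ab}}^2=\frac1N,\qquad\E w_{ab}^2=\frac\sigma N\quad(a<b),\qquad\E w_{aa}^2=\frac{w_2}N,
\]
and $\E\abs{\sqrt Nw_{ab}}^p\le C_p$ for all $a,b,p$.
\end{assumption}

The real and complex ensembles of \cite{CES} have $(\sigma,w_2)=(1,2)$ and $(0,1)$, respectively. We enlarge the $C_p$, if necessary, so that the Gaussian matrix with these second moments also satisfies Assumption~\ref{ass}. The function
\[
m(z)=\int_{-2}^2\frac{\sqrt{4-x^2}}{2\pi}\,\frac{\mathrm dx}{x-z}
\]
has the standard properties
\begin{equation}\label{m}
-\frac1m=m+z,\qquad\abs m\le\min\Big\{1,\frac1{\dist(z,[-2,2])}\Big\},\qquad\frac{1}{(\abs z+2)^2}\le\frac{\Im m}{\Im z}\le\frac1{\dist(z,[-2,2])^2}.
\end{equation}

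We use one classical result from random matrix theory \cite{EYYrig,EKYY}. For a proof under Assumption~\ref{ass} see \cite[Theorems~2.6 and~2.9]{BK}.

\begin{theorem}[Entrywise local law]\label{thm entry}
Let $W$ be a Wigner matrix and fix $\epsilon>0$. Uniformly in $\abs z\le4$ with $\abs{\Im z}\ge N^{-1+\epsilon}$,
\begin{equation}\label{entry}
\norm{G(z)-m(z)}_{\max}\prec\sqrt{\frac{\abs{\Im m(z)}}{N\abs{\Im z}}}+\frac1{N\abs{\Im z}}.
\end{equation}
Moreover, $\norm W\le3$ with very high probability.
\end{theorem}

Both statements are uniform over all Wigner matrices with the given constants, since they apply to any choice of one such ensemble for each $N$.

The result to be proved is \cite[Theorem~2.2]{CES}.

\begin{theorem}[Rank-uniform multi-resolvent local law]\label{thm main}
Let $W$ be a Wigner matrix, and fix $\epsilon>0$ and $k\ge1$. For $z_1,\dots,z_k\in\C$ put $G_i=G(z_i)$, $m_i=m(z_i)$ and
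\[
\eta=\min_i\abs{\Im z_i},\qquad\rho=\max_i\abs{\Im m_i},\qquad d=\min_i\dist(z_i,[-2,2]).
\]
Uniformly in spectral parameters with $N\eta\rho\ge N^\epsilon$ and in deterministic traceless matrices $A_1,\dots,A_k$,
\begin{equation}\label{main}
\abs{\braket{G_1A_1\cdots G_kA_k-m_1\cdots m_kA_1\cdots A_k}}\prec N^{k/2-1}\prod_{i=1}^k\braket{\abs{A_i}^2}^{1/2}\times
\begin{cases}
\sqrt{\frac{\rho}{N\eta}},&d<10,\\[3pt]
\frac1{\sqrt Nd^{k+1}},&d\ge10.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}[Isotropic law]
Tracelessness enters the proof only through the inequality $\abs{\Tr A_i}\le\norm{A_i}_\F$. We may therefore take $A_k=\bm y\bm x^*$ in \eqref{main}, which gives the isotropic multi-resolvent law \cite[Corollary~2.4]{CES}.
\end{remark}

\begin{remark}[Scope]
Assumption~\ref{ass} is weaker than \cite[Assumption~1]{CES}; in particular the entries need not be identically distributed. A footnote in \cite{CES} indicates an extension that also allows non-real $\sigma$, which we do not treat. The central limit theorem for overlaps in \cite{CES} is an application of Theorem~\ref{thm main}, and we do not revisit its derivation.
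\end{remark}

\section{Proof of Theorem~\ref{thm main}}

Let $z_1,\dots,z_k$ be as in the theorem, and let $\cZ=\{z_1,\bar z_1,\dots,z_k,\bar z_k\}$. Since $\rho\le1$, we have $\eta\ge N^{-1+\epsilon}$. We work with a single control parameter,
\[
\psi:=\begin{cases}\max\big\{N^{-1/2},\sqrt{\rho/(N\eta)}\big\},&d<10,\\ N^{-1/2},&d\ge10,\end{cases}
\qquad\text{so that}\qquad N^{-1/2}\le\psi\le1.
\]
To treat both regimes at once we normalise the centred resolvent as
\begin{equation}\label{Y}
Y(z)=Y(z,W):=\frac{G-m}{m^2}=G(W+m)^2-(W+m),\qquad\text{so that}\qquad G=m(1+mY).
\end{equation}
The second expression for $Y$ follows by using $G=m-mG(W+m)$ twice; this identity is a consequence of \eqref{m}.

We first record that the entrywise law survives the damping of finitely many entries. Throughout, changing an entry means changing it together with its Hermitian partner.

\begin{lemma}\label{lem apriori}
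Fix $L\ge0$, let $W$ be a Wigner matrix, and select at most $L$ of its entries deterministically. Let $\Lambda$ be the supremum of $\norm{Y(z,W')}_{\max}$ over $z\in\cZ$ and over all $W'$ obtained from $W$ by multiplying the selected entries by numbers in $[0,1]$. Then $\E\Lambda^p\prec\psi^p$ for every fixed $p\ge0$.
\end{lemma}

\begin{proof}
Let $z\in\cZ$, $Y=Y(z,W)$ and $Y'=Y(z,W')$. If $\abs z\le4$, then $d<10$ and $\abs m\ge1/5$. As $1/(N\eta)\le\rho$, the bound \eqref{entry} gives $\norm Y_{\max}\prec\psi$. If $\abs z>4$, then $\norm Y_{\max}\prec N^{-1/2}\le\psi$ by the maximum principle, see Appendix~\ref{app}.

The resolvent identity reads
\begin{equation}\label{res}
Y'-Y=-(1+mY)(W'-W)(1+mY').
\end{equation}
Hence $\norm{Y'}_{\max}\le\norm Y_{\max}+\kappa(1+\norm{Y'}_{\max})$, where
\[
\kappa:=2L\norm W_{\max}(1+\norm Y_{\max})\prec N^{-1/2}.
\]
On the event $\kappa\le1/2$ we get $\norm{Y'}_{\max}\le2\norm Y_{\max}+2\kappa$ for all $W'$ simultaneously, so $\Lambda\prec\psi$. Finally, \eqref{Y} and $\norm G\le N$ show that always $\Lambda\le2N(1+\norm W_\F)^2$. Every moment of this bound is polynomial in $N$, so by the Schwarz inequality the exceptional event contributes negligibly to $\E\Lambda^p$.
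\end{proof}

Theorem~\ref{thm main} will follow from the next estimate, in which every centred resolvent contributes a factor $\psi$.

\begin{proposition}[Centred chains]\label{prop}
Fix $l\ge1$. Uniformly in $\zeta_1,\dots,\zeta_l\in\cZ$ and in deterministic matrices $B_1,\dots,B_l$,
\[
\abs[\big]{\Tr Y(\zeta_1)B_1\cdots Y(\zeta_l)B_l}\prec\psi^l\prod_{j=1}^l\big(\norm{B_j}_\F+\abs{\Tr B_j}\big).
\]
\end{proposition}

Section~\ref{sec odd} contains the cancellation mechanism. We use it to prove Proposition~\ref{prop} in Section~\ref{sec sum}, and we deduce the theorem in Section~\ref{sec end}.

\subsection{Cancellation from odd sets}\label{sec odd}

A \emph{monomial of degree $n\ge0$} is a product
\[
Y_{x_1y_1}(\zeta_1)\cdots Y_{x_ny_n}(\zeta_n),\qquad x_j,y_j\in[N],\quad\zeta_j\in\cZ.
\]
The \emph{multiplicity} of $a\in[N]$ is the number of its occurrences in the list $x_1,y_1,\dots,x_n,y_n$. Thus the degree is half the sum of all multiplicities.

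A \emph{polynomial of order $n\in\Z$} is a linear combination, with deterministic coefficients, of monomials of degree at least $n$. The number of monomials, their degrees and the coefficients are always bounded by a fixed constant, on which our estimates may depend. Substituting $Y(\zeta)=Y(\zeta,H)$, we regard a polynomial $P$ as a rational function $P(H)$ of the $N^2$ entries of a matrix $H$. We write $\partial_{ac}$ for the derivative in the single entry $h_{ac}$. By \eqref{res},
\begin{equation}\label{der}
\partial_{ac}Y_{xy}=-(\delta_{xa}+mY_{xa})(\delta_{cy}+mY_{cy}).
\end{equation}
Since $\abs m\le1$, derivatives of polynomials are again polynomials.

A set $J\subset[N]$ with one or two elements is called \emph{odd for $P$} if
\begin{itemize}
\item[(a)] each $a\in J$ has multiplicity at most two in each monomial of $P$;
\item[(b)] there is a signed permutation matrix $O$, with $O\bm e_c=\bm e_c$ for all $c\notin J$, such that $P(OHO^\T)=-P(H)$ identically in $H$.
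\end{itemize}

\begin{lemma}[Cancellation lemma]\label{lem odd}
Fix $n\in\Z$ and $s,L\ge0$. Let $P$ be a polynomial of order $n$ with disjoint odd sets $J_1,\dots,J_s$. Let $H$ be obtained from a Wigner matrix by setting to zero at most $L$ deterministically chosen entries, none of which has an index in $J_1\cup\dots\cup J_s$. Then
\[
\abs{\E P(H)}\prec\psi^nN^{-s/2}.
\]
\end{lemma}

We will apply the lemma with $L=0$; the zero entries are allowed for the sake of the induction.

\begin{proof}
We use induction on $s$, for all values of the other constants. Every polynomial has order $0$ and $\psi\le1$, so we may assume $n\ge0$. The case $s=0$ follows from Lemma~\ref{lem apriori}. Let $s\ge1$.

\smallskip
\emph{Step 1: Replacement.} Replace the entries $h_{ac}$ with $a\in J_1$, $c\in[N]$, one at a time, by independent centred Gaussian variables with the same second moments. This takes at most $2N$ steps, and every intermediate matrix satisfies the hypothesis on $H$.

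Let $\widetilde H$ be the final matrix, and let $O$ be the matrix in (b) for $J_1$. Conjugation by $O$ affects only the new entries. It permutes the diagonal ones, and it permutes the off-diagonal ones up to signs and complex conjugation. As $\sigma$ is real, these operations preserve their joint law. Therefore
\[
\E P(\widetilde H)=\E P(O\widetilde HO^\T)=-\E P(\widetilde H),
\]
so $\E P(\widetilde H)=0$. It remains to add up the changes of $\E P$ along the way.

Consider the step that replaces the entry $(a,c)$, with $a\in J_1$. Let $H^0$ be the current matrix with this entry set to zero. Both before and after the step, the matrix has the form $H^0+V$ with $V$ independent of $H^0$. Here $V=h\Delta^{ac}+\bar h\Delta^{ca}$, or $V=h\Delta^{aa}$ if $c=a$. Expand $\theta\mapsto P(H^0+\theta V)$ on $[0,1]$ by Taylor's formula, with remainder of order $R:=n+s+2$. By \eqref{der} and Lemma~\ref{lem apriori}, applied with $L+1$ entries, the expected remainder is at most
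\[
C\E\big[\abs h^R(1+\Lambda)^C\big]\prec N^{-R/2}\le N^{-1}\psi^nN^{-s/2}.
\]
This is acceptable even after summing over all steps. The Taylor terms of order at most two have the same expectation before and after the step. The others contribute at most a constant times a finite sum of terms
\begin{equation}\label{terms}
N^{-r/2}\abs{\E Q(H^0)},\qquad Q=\partial_{ac}^q\partial_{ca}^{r-q}P,\qquad3\le r<R,\quad0\le q\le r.
\end{equation}

\smallskip
\emph{Step 2: The odd sets of $Q$.} Every $J_i$ that contains neither $a$ nor $c$ is odd for $Q$. Indeed, (a) persists because \eqref{der} changes only the multiplicities of $a$ and $c$. Property (b) persists because the corresponding $O$ fixes $\bm e_a$ and $\bm e_c$, so conjugation by it commutes with $\partial_{ac}$ and $\partial_{ca}$. None of the entries set to zero in $H^0$ has an index in such a $J_i$. Hence the induction hypothesis applies to $Q(H^0)$. It does so with $s-2$ odd sets if $c\in J_2\cup\dots\cup J_s$, and with $s-1$ odd sets otherwise.

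\smallskip
\emph{Step 3: The order of $Q$.} Suppose first that $c\ne a$. The first bracket in \eqref{der} either removes one occurrence of $a$ or adds one, and the second does the same for $c$. Follow a monomial of $P$ through the $r$ derivatives to a monomial of $Q$. Let $u_a,u_c\in\Z$ be the net decreases of the two multiplicities. Then the degree decreases by $(u_a+u_c)/2$, and
\[
u_a,u_c\in\{r,\,r-2,\,r-4,\dots\}.
\]
A multiplicity cannot decrease by more than its initial value. Since $r\ge3$, this gives:
\begin{itemize}
\item $u_a\le r-2$, because $u_a\le2$ by (a);
\item $u_c\le r-2$ if $c\in J_2\cup\dots\cup J_s$, for the same reason;
\item $u_c\le r-4$ if $c$ does not occur in $P$, because then $u_c\le0$.
\end{itemize}
If $c=a$, only the multiplicity of $a$ changes, so by (a) the degree decreases by at most $1\le r-1$. Altogether we obtain the following three cases.
\[
\renewcommand{\arraystretch}{1.2}
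\begin{array}{l|c|c|c}
&\text{number of steps}&\text{order of }Q&\text{odd sets}\\\hline
c\text{ occurs neither in }P\text{ nor in any }J_i&\le2N&n-r+3&s-1\\
c\in J_2\cup\dots\cup J_s&O(1)&n-r+2&s-2\\
\text{all other }c&O(1)&n-r+1&s-1
\end{array}
\]
Since $\psi\ge N^{-1/2}$, we have $N^{-r/2}\psi^{n-r+j}\le N^{-j/2}\psi^n$ for $j\le3\le r$. By the induction hypothesis, the sum of the terms \eqref{terms} over all steps is therefore
\[
\prec\psi^n\Big(N\cdot N^{-3/2}N^{-(s-1)/2}+N^{-1}N^{-(s-2)/2}+N^{-1/2}N^{-(s-1)/2}\Big)=3\psi^nN^{-s/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}\label{sec sum}

By homogeneity we may assume $\norm{B_j}_\F+\abs{\Tr B_j}\le1$. Let $T$ be the trace in the proposition, fix an integer $p\ge1$ and put $n=2pl$. By Markov's inequality it suffices to prove
\begin{equation}\label{moment}
\E\abs T^{2p}\prec\psi^n.
\end{equation}
Since $Y(\zeta)^*=Y(\bar\zeta)$, the quantity $\abs T^{2p}=T^p\bar T^p$ is a product of $2p$ traces of the same form as $T$. We write it as $F(W;D_1,\dots,D_n)$, where $D_1,\dots,D_n$ are the occurrences of the matrices $B_j$ and $B_j^*$. The function $F$ is linear in each $D_j$, and for orthogonal $O$ it satisfies
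\begin{equation}\label{equiv}
F(OHO^\T;D_1,\dots,D_n)=F(H;O^\T D_1O,\dots,O^\T D_nO).
\end{equation}
Moreover, $F(\,\cdot\,;\Delta^{x_1y_1},\dots,\Delta^{x_ny_n})$ is a monomial of degree $n$ whose list of indices is a rearrangement of $x_1,y_1,\dots,x_n,y_n$.

We split each $D=D_j$ into its off-diagonal part, its traceless diagonal part and $\braket DI$. Explicitly,
\[
D=\sum_{t=0}^2\sum_{a\ne b}\beta^D_t(a,b)\,E_t^{ab},
\]
where
\begin{align*}
E_0^{ab}&=\Delta^{ab},&E_1^{ab}&=\Delta^{aa}-\Delta^{bb},&E_2^{ab}&=\Delta^{aa},\\
\beta^D_0(a,b)&=D_{ab},&\beta^D_1(a,b)&=\frac{D_{aa}}N,&\beta^D_2(a,b)&=\frac{\Tr D}{N(N-1)}
\end{align*}
for $a\ne b$. We set $\beta_t^D(a,a)=0$. Our normalisation gives
\begin{equation}\label{beta}
\norm{\beta_t^D}_2\le2N^{-t/2},\qquad t=0,1,2.
\end{equation}

Insert these decompositions into $F$. Fix the types $t_1,\dots,t_n\in\{0,1,2\}$. Fix also the partition $\pi$ of the $2n$ positions in $(a_1,b_1,\dots,a_n,b_n)$ that records which indices are equal; it separates $a_j$ from $b_j$ for every $j$. There are $O(1)$ such choices. With $f_j:=\abs{\beta_{t_j}^{D_j}}$, it is therefore enough to bound
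\begin{equation}\label{pattern}
\sum_{(\bm a,\bm b)\sim\pi}\abs{\E P_{\bm a\bm b}(W)}\prod_{j=1}^nf_j(a_j,b_j),\qquad P_{\bm a\bm b}:=F\big(\,\cdot\,;E_{t_1}^{a_1b_1},\dots,E_{t_n}^{a_nb_n}\big),
\end{equation}
where the sum runs over the tuples that induce $\pi$. Call an index \emph{single} if it occurs only once in the tuple. Let $s_j\in\{0,1,2\}$ be the number of single indices among $a_j,b_j$; it depends only on $\pi$.

\smallskip
\emph{The expectation.} The polynomial $P_{\bm a\bm b}$ has order $n$, and it has the following disjoint odd sets.
\begin{itemize}
\item If $t_j=0$, each single index $x\in\{a_j,b_j\}$ gives the odd set $\{x\}$, with $O$ the sign flip of $\bm e_x$.
\item If $t_j=1$ and $s_j=2$, then $\{a_j,b_j\}$ is odd, with $O$ the transposition of $\bm e_{a_j}$ and $\bm e_{b_j}$.
\end{itemize}
In both cases conjugation by $O$ negates $E_{t_j}^{a_jb_j}$ and fixes the other $n-1$ arguments, so (b) follows from \eqref{equiv}. Property (a) holds because these indices appear only in the $j$-th argument. Thus the $j$-th pair supplies at least $s_j-t_j$ odd sets, whatever its type, and Lemma~\ref{lem odd} gives
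\begin{equation}\label{gain}
\abs{\E P_{\bm a\bm b}(W)}\prec\psi^n\prod_{j=1}^nN^{-(s_j-t_j)/2}.
\end{equation}

\smallskip
\emph{The sum.} We use the following elementary fact. If non-negative functions $g_i$ depend on subsets of a finite family of variables, and each variable enters at least two of them, then
\begin{equation}\label{finner}
\sum\prod_ig_i\le\prod_i\norm{g_i}_2,
\end{equation}
where the sum is over all variables. To see this, sum over one variable $x$. Apply the Schwarz inequality to two of the factors containing $x$, and bound the supremum in $x$ of any further ones by their $\ell^2$-norm in $x$. This replaces each such $g_i$ by $(\sum_xg_i^2)^{1/2}$, a function of its remaining variables with the same $\ell^2$-norm. Repeating the step proves \eqref{finner}.

Now take one variable in $[N]$ for each block of $\pi$, and drop the restriction that these variables are distinct. Since $\pi$ separates $a_j$ from $b_j$, every variable that is not single enters at least two of the $f_j$. For each single variable we insert the constant function $1$ on $[N]$, of norm $\sqrt N$, as a further factor. Then \eqref{finner} and \eqref{beta} yield
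\begin{equation}\label{loss}
\sum_{(\bm a,\bm b)\sim\pi}\prod_{j=1}^nf_j(a_j,b_j)\le\prod_{j=1}^nN^{s_j/2}\norm{f_j}_2\le2^n\prod_{j=1}^nN^{(s_j-t_j)/2}.
\end{equation}
The powers of $N$ in \eqref{gain} and \eqref{loss} cancel. Hence \eqref{pattern} is $\prec\psi^n$, which proves \eqref{moment}.\qed

\subsection{Conclusion of the proof}\label{sec end}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Substitute $G_i=m_i(1+m_iY(z_i))$ and expand. By cyclicity of the trace,
\begin{multline*}
\Tr\big(G_1A_1\cdots G_kA_k-m_1\cdots m_kA_1\cdots A_k\big)\\
=m_1\cdots m_k\sum_{l=1}^k\ \sum_{i_1<\dots<i_l}m_{i_1}\cdots m_{i_l}\Tr Y(z_{i_1})B_1\cdots Y(z_{i_l})B_l.
\end{multline*}
Here $B_j=A_{i_j}A_{i_j+1}\cdots A_{i_{j+1}-1}$, with $i_{l+1}=i_1+k$ and indices read modulo $k$. Each $B_j$ is a non-empty product, and each $A_i$ occurs in exactly one of them.

Both $\norm{B_j}_\F$ and $\abs{\Tr B_j}$ are bounded by the product of the norms $\norm{A_i}_\F$ of the factors of $B_j$. For the norm this is submultiplicativity. For the trace it follows from tracelessness if there is one factor, and from $\abs{\Tr BB'}\le\norm B_\F\norm{B'}_\F$ if there are several.

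Each term of the expansion carries at least $k+1$ factors $m_i$, and $\psi^l\le\psi$. So Proposition~\ref{prop} and \eqref{m} show that the left-hand side of \eqref{main} is
\[
\prec\frac{\psi}{\max\{1,d\}^{k+1}}\,\frac1N\prod_{i=1}^k\norm{A_i}_\F=\frac{\psi}{\max\{1,d\}^{k+1}}\,N^{k/2-1}\prod_{i=1}^k\braket{\abs{A_i}^2}^{1/2}.
\]
For $d\ge10$ this is the claim. For $d<10$ some $z_i$ satisfies $\abs{z_i}\le12$, so \eqref{m} gives $\rho\ge\eta/14^2$. Hence $\psi\le14\sqrt{\rho/(N\eta)}$, and the claim follows in this case too.
\end{proof}

\appendix

\section{The entrywise law in the large $\abs z$ regime}\label{app}

We verify the bound $\sup_{\abs z\ge4}\norm{Y(z)}_{\max}\prec N^{-1/2}$ used in Lemma~\ref{lem apriori}. We may work on the event $\norm W\le3$. There \eqref{Y} shows that $Y$ is holomorphic on $\abs z>7/2$, and bounded in norm by an absolute constant. In particular it is holomorphic at infinity. By the maximum principle it suffices to bound its entries on the circle $\abs z=4$, where $\norm{\partial_zY}\lesssim1$ by Cauchy's estimate.

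Choose $O(\sqrt N)$ points on this circle, all with $\abs{\Im z}\ge N^{-1/2}$, such that every point of the circle is within arc length $O(N^{-1/2})$ of one of them. At the chosen points $\abs m\ge1/5$ and $\abs{\Im m}\le\abs{\Im z}$ by \eqref{m}, so \eqref{entry} gives $\norm Y_{\max}\prec N^{-1/2}$. A union bound and the estimate on $\partial_zY$ extend this to the whole circle.

\end{document}
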